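\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\bout}{b_{\mathrm{out}}}
\newcommand{\brest}{b_{\mathrm{rest}}}
\DeclareMathOperator{\di}{div}

\begin{document}
\title[A short proof of norm inflation bounds]{A short proof of norm inflation
  bounds for the inviscid Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We study the simplified linearization of the inviscid 2D Boussinesq equations
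  around a traveling wave of size $\epsilon$ near stably stratified Couette
  flow. We give a short, self-contained proof of Zillinger's stability
  estimates. Up to time $\epsilon^{-2}$, the frequency $\xi$ is amplified at
  most by $\exp(C(\epsilon|\xi|)^{2/3})$, with an additional algebraic factor at
  low frequencies, and at most by a constant if $|\xi|\geq c\epsilon^{-4}$.
  Each resonance is handled by multiplying one Fourier mode by a constant and
  applying Gronwall's inequality.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
\label{sec:intro}
This article concerns the inviscid Boussinesq equations
\begin{align*}
  \dt v + v\cdot\nabla v+\nabla p=\theta e_2,\qquad
  \dt\theta+v\cdot\nabla\theta=0,\qquad \di v=0
\end{align*}
on $\T\times\R$, close to the stratified Couette flow $v=(y,0)$,
$\theta=\alpha y$ with $\alpha>\frac14$.

The linearization at this flow is stable in suitably symmetrized unknowns
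\cite{BCD}. For Gevrey perturbations of size $\epsilon$, nonlinear stability on
the time scale $\epsilon^{-2}$ was proved in \cite{BBCD}. High regularity is
needed there to absorb chains of resonances, called echoes. As observed in
\cite{DZ} for the Euler equations and in \cite{Z21} for partially viscous
Boussinesq equations, such chains already appear when one linearizes around a
low frequency wave. For the present problem Zillinger \cite[Theorem 1.3]{Z}
obtained upper bounds on the resulting norm inflation. Our aim is to prove these
bounds by a simpler argument.

The waves in question have vorticity $-1+f(t)\cos(x-ty)$ and temperature
$\alpha y+g(t)\sin(x-ty)$, where
\begin{align}
  \label{eq:wave}
  \dot f=g,\qquad \dot g=-\frac{\alpha f}{1+t^2},\qquad f(0)=g(0)=\epsilon .
\end{align}
In coordinates moving with the shear, let $U=(Z,Q)$ denote the symmetrized
perturbations of vorticity and temperature. The simplified linearized equations
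of \cite[Theorem 1.3]{Z} are
\begin{align}
  \label{eq:pde}
  \dt U=AU-
  \begin{pmatrix}
    |\p_x|^{1/2}\Delta_t^{-1/4}\big(\nabla^\perp\Psi\cdot\nabla (f\cos x)\big)\\
    |\p_x|^{-1/2}\Delta_t^{1/4}\big(\nabla^\perp\Psi\cdot\nabla (g\cos x)\big)
  \end{pmatrix},
  \qquad \Psi=|\p_x|^{-1/2}\Delta_t^{-3/4}Z.
\end{align}
Here $\Delta_t=\p_x^2+(\p_y-t\p_x)^2$, and $A$ is the Fourier multiplier
\eqref{eq:A} describing the linearization at Couette flow. Let $U_k(t,\xi)$ be
the Fourier transform of $U$, with $k\in\Z$ dual to $x$ and $\xi\in\R$ dual to
$y$. Different values of $\xi$ do not interact. We set
\begin{align*}
  m(\xi)=\min\big((\epsilon|\xi|)^{2/3},\epsilon^{-2}\big),\qquad
  \Lambda(\xi)=1+\frac{\epsilon^{-2}}{|\xi|}.
\end{align*}

\begin{theorem}[Upper bounds on norm inflation]
  \label{theorem:main}
  Let $\alpha>\frac14$. There are $C,c\geq1$, depending only on $\alpha$, such
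  that for $0<\epsilon\leq1$, $0\leq t\leq\epsilon^{-2}$ and $\xi\neq0$ every
  solution of \eqref{eq:pde} satisfies
  \begin{align}
    \label{eq:bound}
    \|U(t,\xi)\|_{\ell^2}\leq C\Lambda(\xi)^{1/2}e^{Cm(\xi)}\|U(0,\xi)\|_{\ell^2}.
  \end{align}
  If $|\xi|\geq c\epsilon^{-4}$, then
  \begin{align}
    \label{eq:uniform}
    \|U(t,\xi)\|_{\ell^2}\leq K_\alpha e^{C\epsilon\sqrt t}\|U(0,\xi)\|_{\ell^2}
    \leq K_\alpha e^C\|U(0,\xi)\|_{\ell^2},
  \end{align}
  where $K_\alpha=\big(\frac{1+\beta}{1-\beta}\big)^{1/2}
  \exp\big(\frac{\pi\beta}{1-\beta}\big)$ and $\beta=\frac1{2\sqrt\alpha}$.
\end{theorem}

By Plancherel's theorem, \eqref{eq:uniform} is an $L^2$ estimate for data with
Fourier support in $|\xi|\geq c\epsilon^{-4}$. Integrating \eqref{eq:bound} in
$\xi$ gives the following.

\begin{cor}
  \label{cor:integrated}
  There is $C_1=C_1(\alpha)$ such that, if $0<\epsilon<0.1$ and
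  $\sum_k\int e^{2C_1m}|U_k(0,\xi)|^2d\xi\leq1$, then for
  $0\leq t\leq\epsilon^{-2}$
  \begin{align*}
    \sum_k\int e^{C_1m}\Lambda^{-1}|U_k(t,\xi)|^2d\xi\leq C^2,\qquad
    \sum_k\int e^{C_1m}\Lambda^{-2}|U_k(t,\xi)|^2d\xi\leq 1.
  \end{align*}
  If the data are supported in $|\xi|\geq\epsilon^{-1}\log^{3/2}(1/\epsilon)$,
  the second estimate also holds with $\Lambda$ in place of $\Lambda^{-2}$.
\end{cor}

We add some comments on the statement and the proof.
\begin{itemize}
\item In \cite{Z} the exponent is $(\epsilon|\xi|^{1+\gamma})^{2/3-2\gamma}$ for
  some $|\gamma|<\delta$, and time is restricted to $t<\delta^2\epsilon^{-2}$
  with $\delta<0.1$. We obtain $\gamma=0$ and need no smallness of $\delta$.
\item Three details of the printed theorem in \cite{Z} are false if read
  literally, as we prove in Section \ref{sec:formulation}. In each case we prove
  the version given by the surrounding text of \cite{Z}.
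  \begin{enumerate}
  \item The theorem is printed for all $t>0$. The time restriction stated just
    before it is necessary.
  \item The factor $\Lambda$ is printed as a gain. It has to be a loss, and the
    first comment after that theorem accordingly names $\Lambda e^{Cm}$ as the
    inflation factor.
  \item The uniform bound is printed with the constant $2$. The constant has to
    depend on $\alpha$, as it does in \cite[Proposition 3.7]{Z}. Since
    $K_\alpha<2$ for $\alpha\geq16$, estimate \eqref{eq:uniform} does give $2$
    for such $\alpha$ when $\delta$ is small in terms of $\alpha$.
  \end{enumerate}
\item The proof in \cite{Z}, the only earlier one we know of, follows the
  solution through each resonance by a two-mode system with a time-dependent
  energy. It multiplies the resulting factors using Stirling's formula, and
  treats small times by a separate contraction argument. We observe that the
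  growth at a single resonance need not be known with any precision. A bound
  which is \emph{exponentially} larger than the expected one gives the same
  total, and it follows from a constant rescaling of the resonant mode. All time
  regimes are then covered by one differential inequality, \eqref{eq:master}.
\item The other ingredients are known. The energy of Section \ref{sec:hom} is
  that of \cite{BCD,BBCD}, multiplied by a ghost weight in the sense of
  \cite{Alinhac}; see \cite{Z17} for such weights near shear flows. Resonant
  time intervals, and different weights for resonant and non-resonant modes, go
  back to \cite{BM}. The three time regimes, the resonance strength $\epsilon\xi
  j^{-3/2}$ and the use of a power of $t/\xi$ as a weight at late times come
  from \cite{Z}. No estimate from these works is assumed.
\end{itemize}

The article is organized as follows:
\begin{itemize}
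\item Section \ref{sec:hom} constructs an energy for the equation $\dt U=AU$ and
  bounds the wave.
\item Section \ref{sec:echo} proves Theorem \ref{theorem:main} and Corollary
  \ref{cor:integrated}.
\item Section \ref{sec:formulation}, which is not needed for the proof, contains
  the three counterexamples.
\end{itemize}

\subsection*{Notation}
We write $\langle s\rangle=(1+s^2)^{1/2}$ and $\|\cdot\|$ for the $\ell^2$ norm
in $k$. The letter $C$ and the constants in $\lesssim$ and $\approx$ depend only
on $\alpha$, unless stated otherwise. By the symmetry $(k,\xi)\mapsto(-k,-\xi)$
we may fix $\xi>0$. We put
\begin{align*}
  n_k=\max(|k|,1),\qquad \eta_k=\frac{\xi}{n_k^2},\qquad
  r_k=\Big\langle t-\frac\xi k\Big\rangle\ \ (k\neq0),\qquad r_0=\xi .
\end{align*}
Then $-\Delta_t$ has the symbol $n_k^2r_k^2$, and fractional powers of
$\Delta_t$ are taken of this symbol. As in \cite[Section 2.1]{Z}, powers of
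$|\p_x|$ are omitted on the $x$-average, so $|\p_x|$ has the symbol $n_k$.
Finally, $\phi(t)=\epsilon\jt^{1/2}$ measures the size of the wave. For $0\leq
t\leq\epsilon^{-2}$ we have
\begin{align}
  \label{eq:phi}
  \phi(t)\leq2,\qquad
  \int_0^t\frac{\phi(\tau)}{\langle\tau\rangle}\,d\tau\leq2\epsilon\sqrt t\leq2 .
\end{align}

\section{The Homogeneous Problem and the Size of the Wave}
\label{sec:hom}
The symbol of $A$ is $A_0=0$ and, for $k\neq0$,
\begin{align}
  \label{eq:A}
  A_k=
  \begin{pmatrix}
    -\frac{s}{2r^2}&\frac{\sqrt\alpha}{r}\\[2pt]
    -\frac{\sqrt\alpha}{r}&\frac{s}{2r^2}
  \end{pmatrix},
  \qquad s=t-\frac\xi k,\quad r=\langle s\rangle .
\end{align}
The signs in $A$ vary between the displays of \cite{Z}. This is immaterial:
exchanging $Z_k$ and $Q_k$ turns $A_k$ into $-A_k$, replacing $Q_k$ by $-Q_k$
changes the off-diagonal signs, and our proof uses only the absolute value of
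the coupling terms in \eqref{eq:pde}.

\begin{lemma}
  \label{lemma:energy}
  Let $\rho_k=r_k^{-2}$ for $k\neq0$ and $\rho_0=0$. There are $a=a(\alpha)>0$
  and Hermitian forms $E_k(t,\cdot)$ on $\C^2$ with
  \begin{align*}
    a|V|^2\leq E_k(t,V)\leq K_\alpha^2a|V|^2,
  \end{align*}
  such that $\frac{d}{dt}E_k(t,V)\leq-\beta\rho_kE_k(t,V)$ whenever $\dot
  V=A_kV$. Moreover,
  \begin{align}
    \label{eq:fg}
    \frac{f(t)^2}{\jt}+\jt g(t)^2\approx\epsilon^2\qquad\text{for all }t\geq0.
  \end{align}
\end{lemma}

\begin{proof}
  Let $k\neq0$ and $V=(Z,Q)$. By \eqref{eq:A},
  \begin{align*}
    \frac d{dt}|V|^2=\frac s{r^2}(|Q|^2-|Z|^2),\qquad
    \frac d{dt}\Re(Z\overline Q)=\frac{\sqrt\alpha}r(|Q|^2-|Z|^2).
  \end{align*}
  The form $H=|V|^2-2\beta\frac sr\Re(Z\overline Q)$ lies between
  $(1-\beta)|V|^2$ and $(1+\beta)|V|^2$, and $\beta<1$. Since
  $\frac{d}{dt}\frac sr=r^{-3}$, we get
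  \begin{align}
    \label{eq:H}
    |\dot H|=2\beta r^{-3}|\Re(Z\overline Q)|\leq\frac\beta{1-\beta}r^{-2}H.
  \end{align}
  Hence $E_k=\exp\big(-\frac{2\beta}{1-\beta}\arctan s\big)H$ and $E_0=|V|^2$
  have the stated properties with $a=(1-\beta)\exp(-\frac{\pi\beta}{1-\beta})$.

  By \eqref{eq:wave}, the vector $(\sqrt\alpha\jt^{-1/2}f,\jt^{1/2}g)$ solves
  the same system with $s=t$. As $r^{-2}$ is integrable, \eqref{eq:H} gives
  \eqref{eq:fg}.
\end{proof}

\section{Echo Chains and a Rescaling Argument}
\label{sec:echo}

\subsection{A Model Computation}
This subsection only serves as motivation. Near the time $\xi/j$ the mode $j$
acts on its neighbors with total strength $\lambda_j=\epsilon\xi j^{-3/2}$, while
all other interactions have total strength $O(1)$. A direct use of Gronwall's
inequality costs $e^{C\lambda_j}$, which is too much because
$\sum_j\lambda_j\approx\epsilon\xi$. However, for $\lambda\geq1$ a diagonal
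change of basis with condition number $\sqrt\lambda$ transforms
\begin{align*}
  \begin{pmatrix}0&\lambda\\1&0\end{pmatrix}
  \qquad\text{into}\qquad
  \sqrt\lambda\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{align*}
This lowers the cost to $\exp(C\lambda_j^{1/2})$. We have $\lambda_j\geq1$ only
for $j\leq N=(\epsilon\xi)^{2/3}$, and
$\sum_{j\leq N}\lambda_j^{1/2}=\sum_{j\leq N}(N/j)^{3/4}\leq4N$, which is the
desired exponent.

\subsection{The Coupled System and Upper Bounds}
Since $\nabla^\perp\Psi\cdot\nabla\cos x=\sin(x)\p_y\Psi$, the Fourier transform
of \eqref{eq:pde} is\footnote{The factor $n_l^{-2}$ comes from the definition of
  $\Psi$. It is used in the estimates of \cite{Z}, although it is missing from
  the list of coefficients there.}
\begin{align}
  \label{eq:system}
  \dot U_k=A_kU_k+\sum_{l=k\pm1}(l-k)\frac{\xi}{2n_l^2r_l^{3/2}}
  \begin{pmatrix} f\,r_k^{-1/2}\\ g\,r_k^{1/2}\end{pmatrix}Z_l .
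\end{align}
For fixed $\xi$ the right-hand side is given by a bounded operator on
$\ell^2(\Z;\C^2)$ which is continuous in $t$. Thus solutions exist globally, and
the sums below may be differentiated termwise.

Let $u_k=E_k(t,U_k)^{1/2}$, so that $u_k\approx|U_k|$. Lemma \ref{lemma:energy}
and \eqref{eq:system} yield
\begin{align}
  \label{eq:master}
  \frac d{dt}u_k^2\leq-\beta\rho_ku_k^2+C\sum_{l=k\pm1}b_{kl}u_ku_l,\qquad
  b_{kl}=\frac{\phi\,\eta_l}{r_k^{1/2}r_l^{3/2}}\Big(1+\frac{r_k}{\jt}\Big).
\end{align}
This is all that we use about the equation. The coefficient $b_{kl}$ measures
the action of the mode $l$ on the mode $k$, and in it we always have $|k-l|=1$.
Throughout this section $0\leq t\leq\epsilon^{-2}$.

\begin{lemma}[Rescaling one mode]
  \label{lemma:rescale}
  Let $j\in\Z$, let $\sigma\geq1$ be a nondecreasing $C^1$ function on
  $[t_1,t_2]$, and put $\bout=\max_{k=j\pm1}b_{kj}$ and $\brest=\sup_{l\neq
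    j,\,k=l\pm1}b_{kl}$. Then
  \begin{align*}
    \|u(t_2)\|\leq\sigma(t_2)\exp\Big(C\int_{t_1}^{t_2}
    \Big(\frac{\bout}\sigma+\sigma\brest\Big)dt\Big)\|u(t_1)\|.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $w_j=1$ and $w_k=1/\sigma$ for $k\neq j$, and let $\tilde u_k=w_ku_k$. The
  weights are nonincreasing in time. The ratio $w_k/w_l$ equals $1/\sigma$ if
  $l=j$ and is at most $\sigma$ otherwise. Therefore
  \begin{align*}
    \frac d{dt}\|\tilde u\|^2\leq C\sum_{|k-l|=1}b_{kl}\frac{w_k}{w_l}
    \tilde u_k\tilde u_l
    \leq 2C\Big(\frac{\bout}\sigma+\sigma\brest\Big)\|\tilde u\|^2.
  \end{align*}
  Apply Gronwall's inequality and use $\|\tilde u\|\leq\|u\|\leq\sigma\|\tilde u\|$.
\end{proof}

We also record how neighboring modes compare before the time $2\xi$.

\begin{lemma}
  \label{lemma:neighbors}
  Let $\xi\geq1$, $t\leq2\xi$ and $|k-l|=1$. Then $r_k\leq r_l+4\eta_l$. In
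  particular, if $\eta_l\leq4r_l$, then $r_k\leq17r_l$ and
  \begin{align}
    \label{eq:nonres}
    b_{kl}\lesssim\frac{\phi\,\eta_l}{r_k^{1/2}r_l^{3/2}}+\frac\phi{\jt}.
  \end{align}
\end{lemma}

\begin{proof}
  If $kl\neq0$, then $|r_k-r_l|\leq\xi/|kl|\leq2\eta_l$. If $k=0$, then
  $r_k=\xi=\eta_l$. If $l=0$, then $r_k\leq1+t+\xi\leq4\eta_l$. The remaining
  claims follow from the definition of $b_{kl}$.
\end{proof}

\subsubsection{Late Times}
After the last resonance we rescale the mode $0$.

\begin{proposition}
  \label{proposition:late}
  Let $c\geq1$, and suppose that $t_1\geq2\xi$ or $\xi\leq c$. Then
  $\|u(t_2)\|\lesssim\Lambda^{1/2}\|u(t_1)\|$ for $t_1\leq
  t_2\leq\epsilon^{-2}$, with a constant depending on $\alpha$ and $c$.
\end{proposition}

\begin{proof}
  In both cases $r_k\approx\jt$ for all $k\neq0$, and $r_0=\xi\lesssim\jt$.
  Thus $\xi\lesssim r_k\lesssim\jt$ for all $k$. Take $j=0$ and
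  $\sigma=(1+\jt/\xi)^{1/2}\approx(\jt/\xi)^{1/2}$. Since $\eta_l\leq\xi$,
  \begin{align*}
    \bout\lesssim\frac{\phi\,\xi}{\jt^{1/2}\xi^{3/2}}\approx\sigma\frac\phi{\jt},
    \qquad
    \brest\lesssim\frac{\phi\,\xi}{\xi^{1/2}\jt^{3/2}}\approx\frac1\sigma\frac\phi{\jt}.
  \end{align*}
  The claim follows from Lemma \ref{lemma:rescale}, \eqref{eq:phi} and
  $\sigma^2\leq2\Lambda$.
\end{proof}

\subsubsection{Early Times and High Frequencies}
Here the resonances are weak enough to be absorbed by the negative term in
\eqref{eq:master}.

\begin{proposition}
  \label{proposition:early}
  There is $c=c(\alpha)\geq4$ such that, if $\xi\geq c$ and $t\leq
  t_*:=\sqrt{\xi/c}$, then $\|u(t)\|\leq e^{C\epsilon\sqrt t}\|u(0)\|$.
\end{proposition}

\begin{proof}
  All constants in this proof are independent of $c\geq4$. Note that
  $\jt\leq2\xi$ and that $r_l\geq1$ for all $l$. Each $l$ falls into one of two
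  cases.
  \begin{itemize}
  \item If $\xi/n_l\leq2t$, then $\eta_l\leq4t^2/\xi\leq4/c$. Also
    $n_l\geq\sqrt{c\xi}/2\geq2$, so neither $l$ nor $l\pm1$ is zero.
  \item If $\xi/n_l>2t$, then $r_l\geq\xi/(2n_l)$. Hence $\eta_l\leq2r_l$ and
    $\eta_lr_l^{-2}\leq4/\xi\leq8/\jt$.
  \end{itemize}
  So $\eta_l\leq4r_l$ for every $l$. Lemma \ref{lemma:neighbors} shows that
  $r_k\approx r_l$ for all neighbors, and that
  \begin{align*}
    b_{kl}\lesssim\phi\,\eta_lr_l^{-2}+\frac\phi{\jt}
    \lesssim\frac1c\sqrt{\rho_k\rho_l}+\frac\phi{\jt}.
  \end{align*}
  Summing \eqref{eq:master} over $k$ gives
  \begin{align*}
    \frac d{dt}\|u\|^2\leq\Big(\frac Cc-\beta\Big)\sum_k\rho_ku_k^2
    +C\frac\phi{\jt}\|u\|^2.
  \end{align*}
  Choose $c=\max(4,C/\beta)$ and use \eqref{eq:phi}.
\end{proof}

From now on $c$ is fixed at this value, and constants may depend on it.

\subsubsection{The Resonant Intervals}
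The times $0<t\leq2\xi$ are covered by the intervals
\begin{align*}
  I_j=\Big[\frac\xi{j+1/2},\frac\xi{j-1/2}\Big],\qquad j\geq1,
\end{align*}
on which $j$ is an integer closest to $\xi/t$.

\begin{proposition}
  \label{proposition:resonant}
  Let $\xi\geq c$, $[t_1,t_2]\subset I_j\cap[t_*,\epsilon^{-2}]$ and
  $\lambda_j=\epsilon\xi j^{-3/2}$. Then
  \begin{align*}
    \|u(t_2)\|\leq\exp\big(C\min(\lambda_j,\lambda_j^{1/2})\big)\|u(t_1)\|.
  \end{align*}
\end{proposition}

\begin{proof}
  Write $\eta=\eta_j$ and let $t\in[t_1,t_2]$. Then $t\approx\xi/j$ and $t\geq
  t_*\geq1$, so $\eta\approx t^2/\xi\gtrsim1$. The interval $I_j$ contains
  $\xi/j$ and has length at most $2\eta$. Hence
  \begin{align}
    \label{eq:sizes}
    r_j\lesssim\eta\lesssim t,\qquad \phi\,\eta^{1/2}\approx\lambda_j,\qquad
    \phi\lesssim\min(1,\lambda_j).
  \end{align}

  Let $l\neq j$. The numbers $\kappa=\xi/t$ and $d=|\kappa-l|$ are both at least
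  $\frac12$. Therefore $n_l\leq\kappa+d\leq4\kappa d$ and $\kappa\leq
  n_l+d\leq3n_ld$. Inserting each of these into $r_l\geq|\xi-lt|/n_l=td/n_l$, we
  obtain
  \begin{align}
    \label{eq:far}
    r_l\geq\frac{t^2}{4\xi}\approx\eta,\qquad r_l\geq\frac{\eta_l}3
    \qquad(l\neq j).
  \end{align}

  For $k=j\pm1$, Lemma \ref{lemma:neighbors}, \eqref{eq:sizes} and
  \eqref{eq:far} give $r_k\approx\eta\lesssim t$. Thus
  \begin{align*}
    \bout\lesssim\phi\,\eta^{1/2}r_j^{-3/2},\qquad
    \int_{t_1}^{t_2}\bout\,dt\lesssim\lambda_j .
  \end{align*}
  For $l\neq j$ we may use \eqref{eq:nonres}. Since $r_l\gtrsim\eta$, and
  $r_k\gtrsim r_j$ for every $k$, we find
  $b_{kl}\lesssim\phi(r_kr_l)^{-1/2}+\phi/t\lesssim\phi(\eta r_j)^{-1/2}$. As
  $\int_{I_j}r_j^{-1/2}dt\lesssim\eta^{1/2}$, it follows that
  \begin{align*}
    \int_{t_1}^{t_2}\brest\,dt\lesssim\min(1,\lambda_j).
  \end{align*}
  Now apply Lemma \ref{lemma:rescale} with the constant
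  $\sigma=\max(1,\lambda_j^{1/2})$. Each of $\log\sigma$, $\lambda_j/\sigma$ and
  $\sigma\min(1,\lambda_j)$ is at most $\min(\lambda_j,\lambda_j^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  If $\xi\geq c\epsilon^{-4}$, then $t_*\geq\epsilon^{-2}$. Proposition
  \ref{proposition:early} and Lemma \ref{lemma:energy} give \eqref{eq:uniform},
  and hence \eqref{eq:bound}. If $\xi\leq c$, then \eqref{eq:bound} follows from
  Proposition \ref{proposition:late} with $t_1=0$.

  Let $c<\xi<c\epsilon^{-4}$ and $N=(\epsilon\xi)^{2/3}$, so that $N\leq
  c^{2/3}m(\xi)$ and $\lambda_j=(N/j)^{3/2}$. We apply Proposition
  \ref{proposition:early} on $[0,t_*]$, Proposition \ref{proposition:resonant}
  on the finitely many pieces of $[t_*,2\xi]$, and Proposition
  \ref{proposition:late} afterwards, stopping at the time $t$. Since
  \begin{align*}
    \sum_{j\geq1}\min(\lambda_j,\lambda_j^{1/2})
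    \leq\int_0^N\Big(\frac Nx\Big)^{3/4}dx+\int_N^\infty\Big(\frac Nx\Big)^{3/2}dx=6N,
  \end{align*}
  this yields $\|u(t)\|\lesssim\Lambda^{1/2}e^{CN}\|u(0)\|$, which is
  \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integrated}]
  Let $C$ be the constant in \eqref{eq:bound}. The first estimate holds for any
  $C_1\geq2C$. If $\Lambda\leq C^2$, then $m\geq C^{-4/3}$. Hence
  $C^2\leq\Lambda e^{C'm}$ for all $\xi$, with $C'=C'(\alpha)$, and the second
  estimate holds for $C_1\geq2C+C'$. Finally, if
  $|\xi|\geq\epsilon^{-1}\log^{3/2}(1/\epsilon)$, then $m\geq\log(1/\epsilon)$
  and $\Lambda\leq1+\epsilon^{-1}\leq e^{2m}$. So $C_1=2C+C'+6$ works for all
  three claims.
\end{proof}

\section{On the Formulation of the Estimates}
\label{sec:formulation}
We show that the three adjustments listed in Section \ref{sec:intro} cannot be
avoided. The error bounds below are uniform for $\xi$ in a unit interval, so the
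examples also apply to the estimates integrated in $\xi$.

\subsection*{The time interval}
Fix $\alpha$, $\epsilon$ and any $t_1>0$, and let $\xi\to\infty$. Consider the
sequence $V$ whose only nonzero entries are
\begin{align*}
  V_0=(1,0),\qquad V_{\pm1}=\big(0,\mp\tfrac12(f(t)-\epsilon)\big).
\end{align*}
On $[0,t_1]$ we have $r_{\pm1}=\xi+O(1)$. Since $\dot f=g$, the sequence $V$
solves \eqref{eq:system} up to an error $O(1/\xi)$. The two cases in the proof
of Proposition \ref{proposition:early} show that $b_{kl}\lesssim\phi$ once
$\xi\geq c\langle t_1\rangle^2$, so the operator in \eqref{eq:system} is bounded
uniformly in $\xi$. By Duhamel's formula, the solution with $U(0)=V(0)$
satisfies
\begin{align*}
  \|U(t_1)\|^2\to1+\tfrac12(f(t_1)-\epsilon)^2 .
\end{align*}
The function $f$ is unbounded, because otherwise \eqref{eq:fg} would give $|\dot
f|\gtrsim\epsilon\jt^{-1/2}$ for all large $t$, a contradiction. Both estimates
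of \cite[Theorem 1.3]{Z} bound the inflation uniformly as $\xi\to\infty$. Hence
neither can hold for all $t>0$.

\subsection*{The factor $\Lambda$}
As $\xi\to0$, the exponential weights in \cite[Theorem 1.3]{Z} tend to $1$ for
every admissible $C$ and $\gamma$, while $\Lambda\to\infty$. If $\Lambda$
multiplies the weight in the conclusion, then normalized data supported in a
compact set of sufficiently small $\xi>0$ violate the conclusion at $t=0$. By
continuity they also violate it for small $t>0$.

\subsection*{The constant in the uniform bound}
Let $S_\alpha(t)$ be the fundamental matrix of \eqref{eq:A} with $s=t$ and
$S_\alpha(0)=I$. Its determinant is $1$. For $\alpha=\frac14$ the functions
$X=Q+Z$ and $Y=Q-Z$ satisfy
\begin{align*}
  \dot X=\frac{\jt+t}{2\jt^2}Y,\qquad \dot Y=-\frac{\jt-t}{2\jt^2}X .
\end{align*}
The second coefficient is integrable on $(0,\infty)$ and the first is not. So
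along a bounded solution $Y$ converges, and its limit must be $0$. If all
solutions were bounded, then $\det S_{1/4}(t)$ would tend to $0$. Thus $S_{1/4}$
is unbounded. By continuity in $\alpha$, for every $M$ there are
$\alpha>\frac14$, $t_1>0$ and a unit vector $e$ with $|S_\alpha(t_1)e|>M$.

Given $\delta$, choose $\epsilon$ with $t_1<\delta^2\epsilon^{-2}$, and fix an
arbitrarily large $\xi$. The sequence whose only nonzero entry is
$S_\alpha(t)e$, in position $k$, solves \eqref{eq:system} on $[0,t_1]$ up to an
error $O(1/k)$ as $k\to\infty$. By Duhamel's formula, for large $k$ the solution
with the same data satisfies $\|U(t_1)\|>M\|U(0)\|$. Hence the constant in the
uniform bound cannot be independent of $\alpha$.

\end{document}
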